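# One level per cell: a sharp Weyl law for the quantum Rabi model and the corrected Braak conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A(E)$ be the classical phase-space area of the quantum Rabi model below energy $E$, divided by $4\pi$. We prove that the $k$-th eigenvalue of either parity satisfies $k<A(E_k^\pm)<k+1$, for every $k$, every nonzero coupling $g$ and every level splitting $\Delta$. Both constants are sharp. The proof rests on an exact quantization rule, obtained by following the phase of the Bargmann eigenfunction along the imaginary axis. We also prove Lanuza's reformulation of Braak's conjecture in full. For the original conjecture, we show that one of its three rules always holds, and we determine up to constants where the conjecture fails for large $\Delta$: in the wedge $\Delta\lesssim g^2\lesssim\Delta\log^2\Delta$.

## 1. Introduction

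The quantum Rabi Hamiltonian is
$$H=a^\dagger a+g(a+a^\dagger)\sigma_x+\Delta\sigma_z \quad\text{on } L^2(\mathbb R)\otimes\mathbb C^2 .$$
On the two eigenspaces of the parity $(-1)^{a^\dagger a}\sigma_z$ it acts as the Jacobi operators
$$J_\delta=a^\dagger a+g(a+a^\dagger)+\delta(-1)^{a^\dagger a},\qquad \delta=\pm\Delta .$$
We assume $g>0$ and $\Delta>0$. The sign of $g$ is irrelevant, changing the sign of $\Delta$ exchanges the parities, and $J_0$ has eigenvalues $k-g^2$.

Let $E_0^\pm<E_1^\pm<\cdots$ be the eigenvalues of $J_{\pm\Delta}$, and put
$$x_k^\pm=E_k^\pm+g^2,\qquad N_\pm(E)=\#\{k:E_k^\pm<E\},\qquad B_n^\pm=\#\{k:n\le x_k^\pm<n+1\}.$$

Braak [3] expressed the eigenvalues as zeros of transcendental functions. Reyes-Bustos and Wakayama [8] computed the heat kernel, and stressed how little was known about the distribution of the eigenvalues. The central question has been Braak's conjecture [3] that, for all integers $n\ge0$,
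$$\text{(B1) } B_n^\pm\le2,\qquad \text{(B2) } B_n^\pm+B_{n+1}^\pm\le3,\qquad \text{(B3) } B_n^\pm+B_{n+1}^\pm\ge1 .$$

### Previous results

Rudnick [9] proved these rules for a density-one set of $n$, using the large-$k$ asymptotics of Boutet de Monvel and Zielinski [2]. Braak, Nguyen, Reyes-Bustos and Wakayama [4] proposed the further rule $B_n^++B_n^-\ge1$.

Lanuza [6] reported numerical counterexamples to (B1) and (B2), the first of which he credits to a referee. He reformulated the conjecture as follows: for all $k$, all $g\neq0$ and all $\Delta$,
$$\text{(L1) } |E_k^+-E_k^-|<1,\qquad \text{(L2) } E_{k+1}^\pm-E_k^\pm<2,\qquad \text{(L3) } E_k^\pm<k+\tfrac12-g^2 .$$
He proved the non-strict versions for $\Delta\le\frac12$, and that of (L3) for $k=0$.

The strongest results so far are those of Batchelor and Li [1]. They prove:

- $B_n^\pm=\frac1{2\pi}\log\Delta+O_n(1)$ along $\Delta=g^2-\frac12$. This reflects the logarithmic singularity of the classical density of states found in [7].
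- $|N_+-N_-|\le1$ at every energy.
- (B1)–(B3) hold for $n\ge g^2+\Delta$, and for all $n$ if $\Delta\le1$.
- In the limit $g\to\infty$ with $\Delta\asymp g^2$, a leading-order Weyl law holds. In bounded windows around the separatrix energy they obtain a count with remainder $O(1)$.

### New results

Let $V_\pm(q)=\frac12q^2\pm\sqrt{\Delta^2+2g^2q^2}$ be the two adiabatic potentials, and put
$$A(E)=\frac1\pi\sum_\pm\int_0^\infty\sqrt{\big(2E+1-2V_\pm(q)\big)_+}\;dq .$$
Thus $4\pi A(E)$ is the total area of the two regions $\{\frac12p^2+V_\pm(q)\le E+\frac12\}$. The function $A$ is continuous, and strictly increasing where it is positive.

**Theorem 1 (one level per cell).** *For all $g,\Delta>0$, both parities and all $k\ge0$,*
$$k<A(E_k^\pm)<k+1 .$$
*Hence $N_\pm(E)\in\{\lfloor A(E)\rfloor,\lceil A(E)\rceil\}$ for every real $E$.*

There is no asymptotic parameter and no excluded energy. Neither constant can be improved: if $\Delta=\frac12$ and $g\to0$, then $A(E_{2j}^+)$ and $A(E_{2j+1}^+)$ both tend to $2j+1$.

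We shall see that $A(E)-\frac12=E+g^2$ when $E+\frac12\ge\Delta$. In that range Theorem 1 says $|x_k^\pm-k|<\frac12$, which is stronger than Braak's rules. Below that range the two variables differ. So Braak's conjecture becomes true for all parameters once $E+g^2$ is replaced by $A(E)-\frac12$.

**Theorem 2 (Lanuza's conjecture).** *(L1), (L2) and (L3) hold for all $g,\Delta>0$ and all $k\ge0$. Moreover, (B3) and $B_n^++B_n^-\ge1$ hold for all $g,\Delta>0$ and all $n\ge0$.*

**Theorem 3 (the original conjecture).**

(a) *The rules (B1)–(B3) hold for every $n\ge0$ with $n\ge g^2-\frac{\Delta^2}{4g^2}-\frac12$. In particular, Braak's conjecture is true if $2g^2\le\max(\Delta,1)$.*

(b) *Braak's conjecture is true if $g\ge16\sqrt\Delta\,\big(4+\log(1+\Delta)\big)$.*

(c) *There are absolute constants $c_0,\Delta_0>0$ such that (B1) fails for both parities whenever $\Delta\ge\Delta_0$ and $\Delta\le g^2\le c_0\Delta\log^2\Delta$.*

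(d) *For all $g,\Delta>0$ and $n\ge0$, $B_n^\pm<\frac1{2\pi}\log(1+\Delta)+4$.*

By the result of [1] quoted above, (d) is optimal up to the additive constant.

The main tool is the following exact formula, in which each eigenvalue appears with its own index.

**Theorem 4 (exact quantization rule).** *Let $x=x_k^\pm$, and let $\varphi$ solve*
$$\varphi'(\tau)=g^2\cosh\tau-\frac{x+\frac12}{\cosh\tau}\pm\Delta\cos2\varphi(\tau),\qquad\varphi(0)=0 .$$
*Then*
$$x=k\pm\frac\Delta\pi\int_0^\infty\cos2\varphi(\tau)\,d\tau ,$$
*where the integral is improper.*

The proof uses the irregular singular point at infinity of the Bargmann equation. That point was used for quantization in a different way in [10]. Our other tools are Prüfer transformations and sum rules. No proof below depends on [1] or [6].

**Notation.** For an energy $E$ we write
$$t=g^2,\qquad x=E+t,\qquad \varepsilon=E+\tfrac12,\qquad \nu=\varepsilon+t=x+\tfrac12,\qquad W(\tau)=t\cosh\tau-\frac{\nu}{\cosh\tau}.$$
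The $k$-th eigenvalue of $J_\delta$ is $E_k(\delta)$. By the min–max principle it is $1$-Lipschitz in $\delta$, and $E_k(0)=k-t$.

## 2. The exact quantization rule

Consider the equation
$$\varphi'=W+\delta\cos2\varphi,\qquad\tau\ge0. \tag{1}$$

**Lemma 5.** *Fix $t>0$. For every real solution of (1), the limit*
$$\lim_{\tau\to\infty}\big(t\sinh\tau-\varphi(\tau)\big)=\frac{\pi\nu}2-\delta\int_0^\infty\cos2\varphi\,d\tau \tag{2}$$
*exists. It depends continuously on $(\nu,\delta,\varphi(0))$.*

*Proof.* We have $\int_0^\tau W=t\sinh\tau-\nu\arctan(\sinh\tau)$, so it suffices to show that the integral in (2) converges locally uniformly in the parameters. For large $\tau$, (1) gives
$$\cos2\varphi=\Big(\frac{\sin2\varphi}{2W}\Big)'+\frac{W'\sin2\varphi}{2W^2}-\frac{\delta\cos^22\varphi}{W}.$$
Both $1/W$ and $W'/W^2$ are $O(e^{-\tau})$, locally uniformly. ∎

Let $E$ be an eigenvalue of $J_\delta$, with eigenvector $(u_m)$ in the number basis. By the three-term recurrence we may take the $u_m$ real with $u_0=1$. The entire function $u(z)=\sum u_mz^m/\sqrt{m!}$ satisfies
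$$(z+g)u'(z)+gzu(z)+\delta u(-z)=Eu(z).$$
Hence $\Phi(w)=(\phi_1,\phi_2)=(u(gw),u(-gw))$ is an entire solution, real on $\mathbb R$, of the system
$$y_1'=\Big(-t+\frac x{1+w}\Big)y_1-\frac{\delta}{1+w}\,y_2,\qquad y_2'=\Big(t-\frac x{1-w}\Big)y_2+\frac{\delta}{1-w}\,y_1 . \tag{3}$$

At infinity the coefficient matrix of (3) is
$$\begin{pmatrix}-t&0\\0&t\end{pmatrix}+\frac1w\begin{pmatrix}x&-\delta\\-\delta&x\end{pmatrix}+O(w^{-2}).$$
At an irregular singular point of rank one with distinct leading eigenvalues, the formal fundamental solution is asymptotic to a true one in any sector of opening less than $\pi$ [11, §12]. So there are solutions $Y_1,Y_2$ with
$$Y_1=e^{-tw}w^x\big((1,0)+O(w^{-1})\big),\qquad Y_2=e^{tw}w^x\big((0,1)+O(w^{-1})\big) \tag{4}$$
as $w\to\infty$ in the closed quadrant $0\le\arg w\le\pi/2$.

*Proof of Theorem 4.* Write $\Phi=\alpha_1Y_1+\alpha_2Y_2$. Since $|e^{-tw}|\le|e^{tw}|$ in the quadrant,
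$$e^{-tw}w^{-x}\phi_2(w)\to\alpha_2 \tag{5}$$
throughout the quadrant. Taking $w$ real shows that $\alpha_2$ is real. On the imaginary axis $\phi_1=\overline{\phi_2}$. So $|\alpha_1|=|\alpha_2|$, and therefore $\alpha_2\ne0$. Also $\phi_2$ has no zero on that axis, since $\Phi$ cannot vanish at an ordinary point of (3).

Let $\vartheta(\xi)$ be the continuous argument of $\phi_2(i\xi)$ with $\vartheta(0)=0$. The second equation of (3) gives
$$\frac{d\vartheta}{d\xi}=t-\frac{x}{1+\xi^2}+\frac{\delta\cos(2\vartheta-\arctan\xi)}{\sqrt{1+\xi^2}} .$$
Put $\xi=\sinh\tau$ and $\varphi=\vartheta-\frac12\arctan\xi$. Then $\varphi$ solves (1) with $\varphi(0)=0$. By (5), $\vartheta(\xi)-t\xi-\pi x/2$ tends to a multiple of $\pi$. Therefore
$$\frac\nu2+\frac1\pi\lim_{\tau\to\infty}(t\sinh\tau-\varphi)\in\mathbb Z+\tfrac12 .$$

Now take $E=E_k(\delta)$ and vary $\delta$. By Lemma 5 the left side is continuous in $\delta$, so it is constant. At $\delta=0$ it equals $\nu=k+\frac12$. Thus, for all $\delta$,
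$$\frac\nu2+\frac1\pi\lim_{\tau\to\infty}(t\sinh\tau-\varphi)=k+\frac12\qquad\text{when }E=E_k(\delta). \tag{6}$$
By (2), this is the assertion. ∎

## 3. Levels with $\varepsilon\ge\Delta$

**Lemma 6.** *If $E$ is an eigenvalue of $J_\delta$ and $\varepsilon\ge|\delta|$, then $x\notin\mathbb Z+\frac12$.*

*Proof.* Suppose $x\in\mathbb Z+\frac12$. The exponents of (3) at $w=1$ are $0$ and $x$. So there is a solution $(w-1)^xF(w)$, where $F$ is holomorphic in $\operatorname{Re}w>-1$, real on the real axis, and $F(1)=(0,1)$.

*Step 1: $F_1(0)^2\le F_2(0)^2$.* (A similar barrier argument is used at integer $x$ in [1].) On $[0,1)$ consider the real solution $f=(1-w)^xF$ and the function
$$h=(1+w)f_1^2-(1-w)f_2^2 .$$
Since $F_1(1)=0$, we have $h<0$ near $w=1$. By (3),
$$h'=2\nu(f_1^2+f_2^2)-2t\big((1+w)f_1^2+(1-w)f_2^2\big)-4\delta f_1f_2 .$$
At a zero $w\in(0,1)$ of $h$, put $m=(1+w)f_1^2=(1-w)f_2^2>0$. Since $\nu\ge t+|\delta|$,
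$$h'(w)\ge4m\Big(\frac{\nu}{1-w^2}-t-\frac{|\delta|}{\sqrt{1-w^2}}\Big)>0 .$$
This is impossible at the largest such zero. So $h<0$ on $(0,1)$, and $h(0)\le0$.

*Step 2: the solution $Y_1=(y_1,y_2)$ of (4) has $|y_1(0)|>|y_2(0)|$.* Put $Q(\xi)=|y_1(i\xi)|^2-|y_2(i\xi)|^2$. When we differentiate using (3), the terms containing $\delta$ cancel, and
$$\frac{dQ}{d\xi}=\frac{2x\xi}{1+\xi^2}\,Q .$$
So $Q$ has constant sign. By (4), $Q>0$ for large $\xi$. Hence $Q(0)>0$.

*Step 3.* The solution $Y_1$ is recessive at $+\infty$, so it is determined by its asymptotics there. It is therefore real on $(1,\infty)$. On that interval $\Phi$ and $(w-1)^xF$ are real solutions, and they are independent because only $\Phi$ is single-valued. Thus
$$Y_1=b_1\Phi+b_2(w-1)^xF,\qquad b_1,b_2\in\mathbb R .$$
Continuing through the first quadrant to $w=0$ gives
$$Y_1(0)=b_1(1,1)+b_2e^{i\pi x}F(0),\qquad e^{i\pi x}=\pm i .$$
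By Step 1, $Q(0)=b_2^2\big(F_1(0)^2-F_2(0)^2\big)\le0$. This contradicts Step 2. ∎

**Corollary 7.** *If $E_k^\pm+\frac12\ge\Delta$, then $|x_k^\pm-k|<\frac12$.*

*Proof.* Let $\delta=\pm\Delta$ and $0\le\theta\le1$. The Lipschitz bound gives $E_k(\theta\delta)+\frac12\ge|\theta\delta|$. By Lemma 6, the continuous function $\theta\mapsto E_k(\theta\delta)+t$ never takes a half-integer value. It equals $k$ at $\theta=0$. ∎

## 4. The classical action

Let $\varepsilon_0=\min V_-$. This equals $-\Delta$ if $\Delta\ge2t$, and $-t-\Delta^2/(4t)$ if $\Delta<2t$. With $a=(q+ip)/\sqrt2$ we have
$$H+\tfrac12=\tfrac12p^2+\tfrac12q^2+\sqrt2\,gq\sigma_x+\Delta\sigma_z\ \ge\ \tfrac12p^2+V_-(q).$$
So every eigenvalue has $\varepsilon>\varepsilon_0$. For $\varepsilon>\varepsilon_0$ define
$$D=\sqrt{\Delta^2+4t\nu}>0,\qquad c_\pm=\frac{\Delta\pm D}{2t},\qquad c=\cosh\tau .$$
Then $|c_-|<c_+$, and
$$W-\Delta=\frac{t(c-c_+)(c-c_-)}c,\qquad W+\Delta=\frac{t(c+c_+)(c+c_-)}c . \tag{7}$$

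Suppose $\varepsilon_0<\varepsilon<\Delta$. Evaluating (7) at $\tau=0$, where $W=-\varepsilon$, gives two cases.

- **One well:** $-\Delta\le\varepsilon<\Delta$. Here $-1<c_-\le1\le c_+$.
- **Two wells:** $\varepsilon_0<\varepsilon<-\Delta$. Here $\Delta<2t$, so $c_++c_-<2$, and $|c_-|<c_+<1$.

Put $\tau_0=\operatorname{arcosh}\max(1,c_+)$. In both cases $|W|\le\Delta$ on $[0,\tau_0)$. On $(\tau_0,\infty)$ we have $W>\Delta$ and
$$W'=t\sinh\tau\,\frac{c^2-c_+c_-}{c^2}>0 .$$
Define
$$s(\tau)=\int_0^\tau\sqrt{(W^2-\Delta^2)_+}\,d\tau' .$$

**Lemma 8.**

(i) *$A\ge\nu$ always, and $A=\nu$ if $\varepsilon\ge\Delta$.*

(ii) *Let $\varepsilon_0<\varepsilon<\Delta$ and $\varepsilon\ne-\Delta$. Put $\zeta=(2t-D)/\Delta$ and $\zeta'=(2t+D)/\Delta$. Then $\zeta>-1$ and*
$$\frac{dA}{dE}=1+\frac1\pi\int_{-1}^{\min(1,\zeta)}\frac{v\,dv}{\sqrt{(1-v^2)(\zeta-v)(\zeta'-v)}} . \tag{8}$$

(iii) *If $\varepsilon_0<\varepsilon<\Delta$, then*
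$$A=\frac\nu2+\frac1\pi\lim_{\tau\to\infty}\big(t\sinh\tau-s(\tau)\big). \tag{9}$$

That $dA/dE=1$ for $\varepsilon>\Delta$ was observed in [1].

*Proof.* Each integrand in the definitions of $A$ and $s$ is monotone and absolutely continuous in the parameter that we vary. Differentiation under the integral sign is therefore justified by Tonelli's theorem.

In the integral containing $V_\pm$, substitute $R=\mp\sqrt{\Delta^2+2tq^2}$. Then
$$2(\varepsilon-V_\pm)=\frac{D^2-(R-2t)^2}{2t},\qquad \frac{dq}{\sqrt{2(\varepsilon-V_\pm)}}=\frac{|R|\,|dR|}{\sqrt{|P(R)|}},$$
where $P(R)=(R^2-\Delta^2)\big((R-2t)^2-D^2\big)$. Since $(2t\pm\Delta)^2-D^2=4t(\pm\Delta-\varepsilon)$, the roots $r_1>r_2>r_3>r_4$ of $P$ are as follows.

| range | $r_1$ | $r_2$ | $r_3$ | $r_4$ |
|---|---|---|---|---|
| $\varepsilon>\Delta$ | $2t+D$ | $\Delta$ | $-\Delta$ | $2t-D$ |
| $-\Delta<\varepsilon<\Delta$ | $2t+D$ | $\Delta$ | $2t-D$ | $-\Delta$ |
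| $\varepsilon_0<\varepsilon<-\Delta$ | $2t+D$ | $2t-D$ | $\Delta$ | $-\Delta$ |

The potential $V_-$ contributes the interval $[r_2,r_1]$. The potential $V_+$ contributes $[r_4,r_3]$ when $\varepsilon>\Delta$, and nothing otherwise. Summing over the contributing intervals,
$$\partial_EA=\frac1\pi\sum\int\frac{|R|\,dR}{\sqrt{|P|}},\qquad \partial_\Delta A=\frac\Delta\pi\sum\int\frac{\operatorname{sgn}R\;dR}{\sqrt{|P|}} .$$
Integrating $1/\sqrt P$ and $R/\sqrt P$ over a large circle, and shrinking the circle onto the two cuts, gives
$$\int_{r_2}^{r_1}\frac{dR}{\sqrt{|P|}}=\int_{r_4}^{r_3}\frac{dR}{\sqrt{|P|}},\qquad \int_{r_2}^{r_1}\frac{R\,dR}{\sqrt{|P|}}=\pi+\int_{r_4}^{r_3}\frac{R\,dR}{\sqrt{|P|}} .$$

By the first identity, $A$ is constant in $\Delta$ while $\Delta\le\varepsilon$. For other $\Delta$ it is nondecreasing, since only $V_-$ contributes. At $\Delta=0$ it equals $\max(\nu,0)$. This proves (i). The second identity, with $R=\Delta v$, proves (ii).

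For (iii), call the right side of (9) $\tilde A$. The limit exists because $W-\sqrt{W^2-\Delta^2}=O(e^{-\tau})$. Fix $t$ and $\varepsilon$. The admissible values of $\Delta$ form a half-line. For $\Delta\ne-\varepsilon$, put $X=c^2$ and $X_1=\max(1,c_+^2)$. Then
$$\partial_\Delta\tilde A=\frac\Delta\pi\int_{\tau_0}^\infty\frac{d\tau}{\sqrt{W^2-\Delta^2}}=\frac{\Delta}{2\pi t}\int_{X_1}^\infty\frac{dX}{\sqrt{(X-1)(X-c_+^2)(X-c_-^2)}} .$$
With $Z=4t^2(X-X_1)$ this becomes
$$\frac\Delta\pi\int_0^\infty\frac{dZ}{\sqrt{Z(Z+Z_1)(Z+Z_2)}},\qquad Z_1=4t^2|c_+^2-1|,\quad Z_2=4t^2(X_1-c_-^2).$$
The substitution $Z=(r_1-r_3)(r_1-r_4)\frac{R-r_2}{r_1-R}$ brings $\partial_\Delta A$ to the same form, with
$$Z_1=(r_2-r_3)(r_1-r_4),\qquad Z_2=(r_2-r_4)(r_1-r_3).$$
By the last two rows of the table, these are the same two numbers. So $A-\tilde A$ does not depend on $\Delta$.

Now let $\Delta\to\infty$. For $q^2=O(\Delta)$ we have $V_-=-\Delta+\frac12(1-2t/\Delta)q^2+O(\Delta^{-1})$. Hence
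$$A=\frac{\varepsilon+\Delta}{2\sqrt{1-2t/\Delta}}+o(1)=\frac{\nu+\Delta}2+o(1).$$
Also $tc_+=\Delta+o(1)$ and $c_-\to0$, so for $c>c_+$,
$$ds=t\,\frac{\sqrt{c^2-c_+^2}}{c}\,\big(1+O(c^{-2})\big)\,dc .$$
The main term integrates to $t\big(\sqrt{c^2-c_+^2}-c_+\arccos(c_+/c)\big)$. Hence $\lim(t\sinh\tau-s)=\frac\pi2tc_++O(1/c_+)$, and $\tilde A=\frac12(\nu+\Delta)+o(1)$. Therefore $A=\tilde A$. ∎

## 5. Levels with $\varepsilon<\Delta$, and the proof of Theorem 1

Corollary 7 and Lemma 8(i) prove Theorem 1 when $\varepsilon\ge\Delta$. The remaining levels are covered by the following slightly stronger statement.

**Proposition 9.** *Suppose $E_k^\pm+\frac12<\Delta$, and put $\eta^\pm=\pi\big(A(E_k^\pm)-k-\frac12\big)$. Then, for the respective parity,*
$$-\frac32<\eta^+<\frac\pi2,\qquad -\frac\pi2<\eta^-<\frac12 .$$

*Proof.* Let $\varphi$ be as in Theorem 4. Put $\psi=\varphi+\psi_0$, where $\psi_0=0$ for parity $+$ and $\psi_0=\pi/2$ for parity $-$. In both cases
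$$\psi'=(W+\Delta)\cos^2\psi+(W-\Delta)\sin^2\psi,\qquad\psi(0)=\psi_0 . \tag{10}$$
Subtracting (6) from (9) gives
$$\eta^\pm=L-\psi_0,\qquad L=\lim_{\tau\to\infty}(\psi-s). \tag{11}$$

On $(\tau_0,\infty)$ we use $s\in(0,\infty)$ as the variable and write a dot for $d/ds$. Put
$$\rho=\Big(\frac{W-\Delta}{W+\Delta}\Big)^{1/4},\qquad \mu=\frac{\dot\rho}{\rho}=\frac{\Delta W'}{2(W^2-\Delta^2)^{3/2}}>0 .$$
Define $\chi$ by $\tan\chi=\rho^2\tan\psi$, with $\chi$ in the same interval $[j\pi/2,(j+1)\pi/2)$ as $\psi$. Then (10) becomes
$$\dot\chi=1+\mu\sin2\chi . \tag{12}$$
As $s\to\infty$ we have $\rho\to1$ and $\mu\to0$, so $\chi-s\to L$.

**One well.** We first show that $\ddot\rho<0$. For $c>\alpha$,
$$\frac{d^2}{d\tau^2}\log(c-\alpha)=\frac{1-\alpha c}{(c-\alpha)^2}.$$
This is at most $-1/(c-\alpha)$ if $\alpha\ge1$, and at most $1/(c-\alpha)$ if $\alpha\ge-1$. By (7), for $\tau>\tau_0$,
$$\big(\log(W-\Delta)\big)''\le-\frac1{c-c_+}+\frac1{c-c_-}-\frac1{c^2}<0 .$$
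Hence
$$\dot\rho=\frac\Delta2\cdot\frac{W'}{W-\Delta}\cdot(W-\Delta)^{-1/4}\cdot(W+\Delta)^{-7/4}$$
is a constant times a product of positive functions with negative derivatives. So $\ddot\rho<0$. This says $\mu^2+\dot\mu<0$, and it implies $\mu^2-\dot\mu>0$.

For the moment, allow any initial value $\psi_0\in[0,\pi/2]$ in (10). Since $W+\Delta>0$, we have $\psi\ge0$ for all $\tau$. Since $W\le\Delta$ on $[0,\tau_0]$, the solution starting at $\pi/2$ is at most $\pi/2$ at $\tau_0$. Distinct solutions do not meet, so $\psi(\tau_0)<\pi/2$ whenever $\psi_0<\pi/2$.

Define two further angles by
$$\cot\chi_1=\cot\chi+\mu,\qquad\tan\chi_2=\tan\chi+\mu .$$
We take $\chi_1$ in the same interval $[j\pi,(j+1)\pi)$ as $\chi$, and $\chi_2$ in the same interval $[j\pi-\frac\pi2,j\pi+\frac\pi2)$ as $\chi$. Both are smooth, and $\chi_1-s$ and $\chi_2-s$ both tend to $L$. From (12),
$$\dot\chi_1=1-(\mu^2+\dot\mu)\sin^2\chi_1,\qquad \dot\chi_2=1-(\mu^2-\dot\mu)\cos^2\chi_2 .$$
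So $\chi_1-s$ is strictly increasing. Since $\chi_1\ge0$ for all $s>0$, we get $L>0$.

Likewise $\chi_2-s$ is decreasing. If $\psi_0<\pi/2$, then $\chi_2<\pi/2$ for small $s$, so $L<\pi/2$. By the continuity in Lemma 5, $L\le\pi/2$ when $\psi_0=\pi/2$. Now (11) gives
$$0<\eta^+<\frac\pi2,\qquad-\frac\pi2<\eta^-\le0 .$$

**Two wells.** Here $\tau_0=0$, $\mu(0)=0$ and $\chi(0)=\psi_0$. Write $X=c^2$, $X_\pm=c_\pm^2$ and $X_0=c_+c_-$. Then $0\le X_-<X_+<1$ and $X_0<X_+$. We need two facts about $\mu$.

*Fact 1: there is $s_*$ such that $\mu$ increases on $[0,s_*]$ and decreases on $[s_*,\infty)$.*

By (7), $\mu^2$ is a constant multiple of
$$\frac{(X-1)X(X-X_0)^2}{(X-X_+)^3(X-X_-)^3}.$$
Using $\frac1{X-y_0}=\int_{-\infty}^{y_0}\frac{dy}{(X-y)^2}$, we obtain
$$(X-X_+)^2\,\frac{d\log\mu^2}{dX}=\int_{-\infty}^1S(y)\Big(\frac{X-X_+}{X-y}\Big)^2dy ,$$
where
$$S(y)=1+\mathbf 1_{y<0}+2\cdot\mathbf 1_{y<X_0}-3\cdot\mathbf 1_{y<X_+}-3\cdot\mathbf 1_{y<X_-}.$$
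For $y>X_+$ we have $S=1$, and the squared ratio decreases in $X$. For $y<X_+$ we have $S\le0$, and the squared ratio increases in $X$. So the integral is strictly decreasing in $X$, and $\dot\mu$ changes sign at most once. Since $\mu$ is positive and vanishes at $0$ and $\infty$, Fact 1 follows.

*Fact 2: $s\mu(s)\le\frac35$.*

Let $\xi=\sinh\tau$ and $\alpha=\sqrt{1-X_+}$, so that $X-X_+=\xi^2+\alpha^2$. Put
$$\kappa=\frac{ds}{d\xi}=\frac tc\,\sqrt{\xi^2+\alpha^2}\,\sqrt{1-X_-/X}.$$
By (7),
$$\mu=\frac{\xi}{2c\kappa}\Big(\frac{c_+}{X-X_+}+\frac{c_-}{X-X_-}\Big)\le\frac{\xi}{c\kappa\,(\xi^2+\alpha^2)} .$$
To bound $s=\int\kappa\,d\xi$, note that $1/c\le1$, that $\sqrt{1-X_-/X}$ is nondecreasing, and that $\sqrt{\xi^2+\alpha^2}$ is convex. With $v=\alpha/\sqrt{\xi^2+\alpha^2}$, the trapezoid bound gives
$$s\le t\sqrt{1-X_-/X}\cdot\frac\xi2\big(\alpha+\sqrt{\xi^2+\alpha^2}\big)=\tfrac12c\kappa\,\xi\,(1+v).$$
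Hence $s\mu\le\frac12(1-v^2)(1+v)\le\frac{16}{27}<\frac35$. This proves Fact 2.

Now put $\theta=\chi-\psi_0$ and $d=\theta-s$, so that $\eta^\pm=d(\infty)$. By (12),
$$\dot d=\mu\sin2\chi=-\frac{d}{ds}\Big(\frac\mu2\cos2\chi\Big)+\frac{\dot\mu}2\cos2\chi-\mu^2\sin^22\chi .$$
Let $s_1>0$ and $M=\sup_{s\ge s_1}\mu$. Facts 1 and 2 give
$$\int_{s_1}^\infty|\dot\mu|\,ds=2M-\mu(s_1),\qquad M\le\frac3{5s_1},\qquad\int_{s_1}^\infty\mu^2\,ds\le\frac9{25s_1}.$$
Integrating from $s_1$ to $\infty$, we obtain
$$d(s_1)-\frac{24}{25s_1}\ \le\ \eta^\pm\ \le\ d(s_1)+M-\mu(s_1)\sin^2\chi(s_1). \tag{13}$$

*Lower bound, both parities.* We have $\dot\theta=1\pm\mu\sin2\theta$ and $\theta(0)=0$. So $\theta\ge0$, and Fact 2 gives $\dot\theta\ge1-\frac{6\theta}{5s}$. Multiplying by $s^{6/5}$ and integrating yields $\theta\ge\frac5{11}s$. With $s_1=\frac43$, (13) gives
$$\eta^\pm\ge-\tfrac8{11}-\tfrac{18}{25}>-\tfrac32 .$$

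*Upper bound, parity $-$.* Here $\dot\theta=1-\mu\sin2\theta\le1$ as long as $\theta\le\pi/2$. So $d(\pi/2)\le0$, and (13) with $s_1=\pi/2$ gives $\eta^-\le\frac6{5\pi}<\frac12$.

*Upper bound, parity $+$.* Let $s_1>0$ be the first point where $\chi=\pi/2$, so that $d(s_1)=\frac\pi2-s_1$.

If $s_1\ge s_*$, then $M=\mu(s_1)$, and (13) gives $\eta^+\le d(s_1)<\pi/2$.

If $s_1<s_*$, then $d(s_1)\le\int_0^{s_1}\mu\le s_1\mu(s_1)\le\frac35$. Hence $s_1\ge\frac\pi2-\frac35>\frac9{10}$, and (13) gives $\eta^+\le\frac35+\frac23<\frac\pi2$. ∎

This completes the proof of Theorem 1.

## 6. Gaps, and the proof of Theorem 2

The next lemma combines the Thomas–Reiche–Kuhn sum rules for $q$ and $p$. Summing such rules over an initial segment of the spectrum and using antisymmetry is a device from the theory of universal eigenvalue inequalities; see [5].

**Lemma 10.** *For every $E_*\ge\min\operatorname{spec}H$ there are eigenvalues $E\le E_*<E'$ of opposite parities with $E'-E<1$.*

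*Proof.* Take an orthonormal eigenbasis $(\Psi_j)$ of $H$ consisting of vectors of definite parity, with eigenvalues $\lambda_j$. The $\Psi_j$ are Schwartz functions, which justifies the computations below. Write $\omega_{mj}=\lambda_m-\lambda_j$ and $T_{mj}=\langle\Psi_m,T\Psi_j\rangle$. We have
$$[H,q]=-ip,\qquad[q,[H,q]]=[p,[H,p]]=1 .$$
The first relation gives $p_{mj}=i\omega_{mj}q_{mj}$. The other two then give, for each $j$,
$$\sum_m\omega_{mj}|q_{mj}|^2=\frac12=\sum_m\omega_{mj}^3|q_{mj}|^2 .$$
Subtract, and sum over the finite nonempty set $I=\{j:\lambda_j\le E_*\}$. The terms with $m\in I$ cancel by antisymmetry, leaving
$$\sum_{j\in I,\ m\notin I}\omega_{mj}(\omega_{mj}^2-1)\,|q_{mj}|^2=0 . \tag{14}$$

The operator $q$ reverses parity. Suppose the lemma fails. Then $\omega_{mj}\ge1$ for every pair in (14) with $q_{mj}\ne0$, and (14) forces $\omega_{mj}=1$ for all these pairs. Hence $a_{mj}=(1-\omega_{mj})q_{mj}/\sqrt2=0$ whenever $j\in I$ and $m\notin I$.

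So the finite-dimensional space $\mathcal V=\operatorname{span}\{\Psi_j:j\in I\}$ is invariant under both $a$ and $H$. Since
$$[a,H]=a+g\sigma_x,\qquad[H,\sigma_x]=2i\Delta\sigma_y,$$
it is invariant under all the Pauli matrices. Since $[\sigma_z,H]=2ig(a+a^\dagger)\sigma_y$, it is also invariant under $a^\dagger$. Taking the trace of $[a,a^\dagger]=1$ on $\mathcal V$ gives a contradiction. ∎

*Proof of Theorem 2.*

(L1) By Lemma 10, consecutive points of $\operatorname{spec}H$ differ by less than $1$. By Theorem 1, no eigenvalue of $H$ lies strictly between $E_k^+$ and $E_k^-$.

(L2) Apply Lemma 10 with $E_*=\frac12(E_k^\pm+E_{k+1}^\pm)$. One of $E,E'$ has the parity under consideration, and its distance from $E_*$ is less than $1$. Every eigenvalue of that parity is at distance at least $\frac12(E_{k+1}^\pm-E_k^\pm)$ from $E_*$.

(L3) By Lemma 8(i) and Theorem 1, $x_k^\pm+\frac12\le A(E_k^\pm)<k+1$.

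Finally, the unbounded sequence $(x_k^\pm)_k$ starts below $\frac12$ and has gaps less than $2$. So it meets $[n,n+2)$ for every $n\ge0$, which is (B3). The union of the two sequences has gaps less than $1$, so it meets $[n,n+1)$. ∎

## 7. Proof of Theorem 3

By Theorem 2, only (B1) and (B2) remain. Together they say that for $m=1,2$ the interval $n\le x<n+m$ contains at most $m+1$ levels of each parity. Theorem 1 has the following consequence, for every integer $m\ge0$:

$(\ast)$ If an interval contains $m+2$ levels of one parity, then $A$ increases by more than $m$ across it.

**(a)** The hypothesis on $n$ means that $\varepsilon\ge-\Delta^2/(4t)$ for all $x\ge n$. Then $D\ge2t$, so $\zeta\le0$, and (8) gives $dA/dE\le1$ when $\varepsilon<\Delta$. When $\varepsilon>\Delta$ we have $dA/dE=1$. Now apply $(\ast)$.

**Bounds for the density.** Let $x\ge0$, $\varepsilon<\Delta$ and $\varepsilon\ne-\Delta$. Put
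$$\lambda=\min(1,\sqrt\Delta/g),\qquad v_1=\min(1,\zeta).$$
We have $\Delta\le D<2t+\Delta$, so $2t/\Delta\le\zeta'-1\le4t/\Delta$ and $\zeta'-\zeta\ge2$. Also $(\zeta-1)(\zeta'-1)=-4t(\varepsilon+\Delta)/\Delta^2$. Therefore
$$\frac{|\varepsilon+\Delta|}\Delta\le|\zeta-1|\le\frac{2|\varepsilon+\Delta|}\Delta,\qquad \frac2{\lambda^2}\le\zeta'-v\le\frac6{\lambda^2}\quad(-1\le v\le v_1). \tag{15}$$
For $\ell>0$,
$$\int_{v_1-\ell}^{v_1}\frac{dv}{\sqrt{(1-v)(\zeta-v)}}=2\operatorname{arsinh}\sqrt{\frac{\ell}{|\zeta-1|}}\ \in\ \Big[\log\frac{4\ell}{|\zeta-1|},\ \log\Big(4+\frac{4\ell}{|\zeta-1|}\Big)\Big]. \tag{16}$$
In (8), discard the range $v<0$ and use $v/\sqrt{1+v}\le1/\sqrt2$ on $[0,1]$. With (15) and (16) this gives
$$\frac{dA}{dE}\le1+\frac\lambda{2\pi}\log\Big(4+\frac{4\Delta}{|\varepsilon+\Delta|}\Big).$$
The same bound holds trivially for $\varepsilon>\Delta$. The logarithm is at most $\log4+\log(1+\Delta)+\log_+(1/|\varepsilon+\Delta|)$, and the last term has integral $2$ over $\mathbb R$. So across any interval $n\le x\le n+1$ with $n\ge0$, the function $A$ increases by at most $1+\gamma$, where
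$$\gamma=\frac\lambda{2\pi}\big(4+\log(1+\Delta)\big).$$

**(d)** By $(\ast)$, $B_n^\pm<3+\gamma<\frac1{2\pi}\log(1+\Delta)+4$.

**(b)** The hypothesis gives $\gamma\le\frac1{32\pi}<\frac1{100}$. Let $m\in\{1,2\}$ and consider the interval $n\le x<n+m$.

Suppose first that $\varepsilon<\Delta$ throughout it. By Proposition 9, for a fixed parity the numbers $A(E_k^\pm)-k$ for levels in this interval lie in an interval of length at most $\frac12+\frac3{2\pi}<1-\frac1{50}$. If there were $m+2$ such levels, $A$ would increase by more than $m+\frac1{50}$. This exceeds $m(1+\gamma)$, a contradiction.

Otherwise $\varepsilon\ge\Delta$ at the right endpoint. By Lemma 8(i), $A=n+m+\frac12$ there, and $A\ge n+\frac12$ at the left endpoint. By Theorem 1, only the $m+1$ indices $k=n,\dots,n+m$ can occur.

**(c)** Let $t\ge\Delta\ge6$ and $n=\lfloor t-\Delta\rfloor$. For $n\le x\le n+1$ we have $|\varepsilon+\Delta|\le\frac32$. By (15), $|\zeta-1|\le3/\Delta\le\frac12$, so $v_1\ge\frac12$.

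By (15), the range $-1\le v\le0$ contributes at least $-\lambda$ to the integral in (8). On $[v_1-\frac14,v_1]$ we have $v/\sqrt{1+v}\ge\frac15$. By (15) and (16), this range contributes at least $\frac{\lambda}{5\sqrt6}\log\frac\Delta3$. The rest of the integral is nonnegative. Hence, for all sufficiently large $\Delta$,
$$\frac{dA}{dE}\ge1+\frac{\sqrt\Delta\,\log\Delta}{14\pi g}.$$
If $g^2\le(42\pi)^{-2}\Delta\log^2\Delta$, then $A$ increases by at least $4$ across $n\le x\le n+1$. Its range there contains three intervals $[k,k+1]$, and Theorem 1 gives $B_n^\pm\ge3$. ∎
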